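\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\dk}{d_{\mathrm{K}}}
\newcommand{\dw}{d_{\mathrm{W}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Kolmogorov bounds for Stein couplings without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main Kolmogorov bound of Chen and R\"ollin for
Stein couplings, under the original hypotheses and with smaller constants. It
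rests on the observation that, up to a factor of two, the distance between any
distribution function and the normal one can be measured at points where the
former satisfies a Lipschitz condition with an absolute constant. At such
points the Stein equation for the plain indicator can be used directly, and no
smoothing, concentration inequality or recursive inequality is required. The
same argument removes one of the error terms from Chen and R\"ollin's bound for
unbounded couplings.
\end{abstract}

\maketitle

\section{Introduction}

The method of \citet{Stein1972} gives error bounds in normal approximation most
readily for smooth test functions. For the Kolmogorov metric one has to show in
addition that the random variable of interest rarely falls close to the jump of
the test function. \citet{Ho1978} and \citet{Chen2004} do so by proving
concentration inequalities. \citet{Bolthausen1984}, \citet{Rinott1997} and
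\citet{Raic2003} smooth the test function and bound the probability of a short
interval by a Kolmogorov distance, which leads to an induction or to a recursive
inequality; \citet{Vershynin2026} gives a recent account for independent
summands. For exchangeable pairs, \citet{Shao2019} avoid both devices by a
monotonicity argument, which relies on the symmetry of the pair.

\citet{Chen2010} brought exchangeable pairs, size biasing and local dependence
under one definition. They call a triple $(W,W',G)$ of square integrable random
variables a \emph{Stein coupling} if
\begin{equation}\label{eq:coupling}
  \IE\{Gf(W')-Gf(W)\}=\IE\{Wf(W)\}
\end{equation}
whenever the expectations exist. Their main Kolmogorov bound, on which three of
their four applications rest, is their Theorem~2.5. It needs no symmetry and
allows \eqref{eq:coupling} to hold only approximately. They prove it, as well as
its companion for unbounded couplings (their Theorem~2.8), by smoothing and a
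recursive inequality. The later streamlined treatment by \citet{Chen2021} takes
the same route. In this article we prove both theorems by a more direct argument.

\subsection{An outline of the argument}

Let $F$ be the distribution function of $W$ and $\Phi$ that of $\N(0,1)$, and
write
\[
  \kappa=\dk\bigl(\law(W),\N(0,1)\bigr)=\sup_{x\in\IR}|F(x)-\Phi(x)|.
\]
Consider a Stein coupling with $\Var W=1$, $|G|\leq\alpha$ and
$|W'-W|\leq\beta$. If Stein's method is applied to $F(z)-\Phi(z)$, the only
troublesome remainder is of the size
\begin{equation}\label{eq:trouble}
  \alpha\beta\,\{F(z+\beta)-F(z-\beta)\}.
\end{equation}
The expression in braces is at most $0.8\beta+2\kappa$, but this does not help,
since $\alpha\beta\geq1$. For this reason the existing proof replaces the
indicator by a ramp of width $\varepsilon$, estimates the increments of the
corresponding Stein solution, tunes $\varepsilon$ so that $\kappa$ reappears with
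coefficient $1/2$, and solves for $\kappa$.

However, \eqref{eq:trouble} need not be bounded for every $z$. We show in
Lemma~\ref{lem:point} that any $x$ can be exchanged for a point $z$ with
\[
  |F(x)-\Phi(x)|\leq 2|F(z)-\Phi(z)|
  \quad\text{and}\quad
  |F(y)-F(z)|\leq 1.6|y-z|\ \text{ for all }y.
\]
This is true for every distribution function and has nothing to do with the
coupling. At such a point \eqref{eq:trouble} is at most $3.2\alpha\beta^2$, and
the rest of the proof is the same first-order expansion as for a smooth test
function.

Moving the threshold with the help of the monotonicity of $F$ and the
boundedness of $\Phi'$ is an old idea, which underlies the smoothing lemma of
\citet{Berry1941} and \citet{Esseen1945}. We find $z$ by touching a convex
function from above with a parabola, a standard device in convex analysis (see
\citealp{Harvey2013}), and we use the one-line argument behind the inequality of
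\citet{Glaeser1963}. We are not aware of an earlier use of such a point in Stein's
method. The error terms and the expansion \eqref{eq:identity} are due to
\citet{Chen2010}. The expansion is verified below, and the only results we quote
are textbook bounds on the solution of the Stein equation.

Section~\ref{sec:results} states the results and compares them with the original
ones, and Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:results}

Let $W$, $W'$, $W''$, $G$ and $\tilde D$ be square integrable random variables
and $S$ an integrable one, all on one probability space. Nothing else is assumed
unless we say so. Write $D=W'-W$ and $D'=W''-W$, let $\IE^X$ denote conditional
expectation given $X$, and put
\begin{gather*}
  r_0=\sup_f\bigl|\IE\{Gf(W')-Gf(W)-Wf(W)\}\bigr|,\\
  r_1=\IE\bigl|\IE^W(GD-G\tilde D)\bigr|,\quad
  r_2=\IE\bigl|\IE^W(1-S)\bigr|,\quad
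  r_3=\IE\bigl|\IE^{W''}(G\tilde D-S)\bigr|,
\end{gather*}
where $f$ ranges over the $1$-Lipschitz functions with $|f|\leq1$. Thus $r_0$
vanishes for a Stein coupling. We keep the numbering of the error terms used by
\citet{Chen2010}.

\subsection{Bounded and truncated couplings}

\begin{theorem}\label{thm:main}
For all non-negative constants $\alpha$, $\beta$, $\beta'$, $\tilde\beta$ and
$\gamma$,
\begin{align*}
  \dk\bigl(\law(W),\N(0,1)\bigr)
  &\leq 2(r_0+r_1+r_2+r_3+r_6+r_6')\\
  &\quad+(\IE|W|+4)\bigl\{2(\alpha\tilde\beta+\gamma)\beta'+\alpha\beta^2\bigr\},
\end{align*}
where
\begin{align*}
  r_6&=\IE\bigl\{|GD|\,\I[\,|G|>\alpha\text{ or }|D|>\beta\,]\bigr\},\\
  r_6'&=\IE\bigl\{|G\tilde D-S|\,\I[\,|G|>\alpha\text{ or }|\tilde D|>\tilde\beta
        \text{ or }|D'|>\beta'\text{ or }|S|>\gamma\,]\bigr\}.
\end{align*}
\end{theorem}

This contains Theorem~2.5 of \citet{Chen2010}, which has the same hypotheses and
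the same first line, and whose second line is the larger quantity
\[
  2(\IE|W|+5)(\alpha\tilde\beta+\gamma)\beta'+2(\IE|W|+3)\alpha\beta^2 .
\]
Their Corollaries~2.6 and~2.7 now hold with $5$ and $10$ in place of $8$ and $12$.

\begin{corollary}
Let $(W,W',G)$ be a Stein coupling with $\Var W=1$, $|G|\leq\alpha$ and
$|D|\leq\beta$. Then
\[
  \dk\bigl(\law(W),\N(0,1)\bigr)\leq 2\sqrt{\Var\IE^W(GD)}+5\alpha\beta^2 .
\]
If moreover $\IE^W(G\tilde D)=\IE^W(GD)$, $\IE^WS=1$, $W''$ is independent of
$(G\tilde D,S)$, and $|\tilde D|\leq\tilde\beta$, $|D'|\leq\beta'$,
$|S|\leq\gamma$, then
\[
  \dk\bigl(\law(W),\N(0,1)\bigr)\leq 5\alpha\beta^2+10(\alpha\tilde\beta+\gamma)\beta'.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:coupling}, $\IE W=0$ and $\IE(GD)=1$; in particular $\IE|W|\leq1$.
For the first bound take $W''=W$, $\tilde D=D$, $S=\gamma=1$, $\tilde\beta=\beta$
and $\beta'=0$ in Theorem~\ref{thm:main}. For the second, note that
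$r_3=|\IE(G\tilde D-S)|=0$, so that all the terms $r_i$ and $r_6'$ vanish.
\end{proof}

\subsection{Unbounded couplings}

Define the kernels
\[
  \hat K(t)=G\bigl(\I[0\leq t<D]-\I[D\leq t<0]\bigr),\quad
  K^W(t)=\IE^W\hat K(t),\quad K(t)=\IE\hat K(t),
\]
where $K^W$ is computed from a regular conditional distribution of $(G,D)$
given~$W$.

\begin{theorem}\label{thm:unbounded}
With $m=\IE(|W|+1)^2$,
\[
  \dk\bigl(\law(W),\N(0,1)\bigr)
  \leq 2r_0+2\hat r_3+2r_4+(\IE|W|+2.4)r_5+2\sqrt{m+3.2}\;r_8,
\]
where
\begin{align*}
  \hat r_3&=\IE\bigl|\IE^W(GD)-1\bigr|,
  & r_4&=\IE\bigl\{|GD|\,\I[|D|>1]\bigr\},\\
  r_5&=\IE\bigl\{|G|(D^2\wedge1)\bigr\},
  & r_8&=\Bigl(\int_{-1}^1|t|\Var K^W(t)\,dt\Bigr)^{1/2}.
\end{align*}
\end{theorem}

This contains Theorem~2.8 of \citet{Chen2010}. There the coefficient of $r_5$ is
twice as large, and that of $r_8$ is $2(\sqrt m+1.1)$, which exceeds ours because
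$m\geq1$. Their bound also has the additional term $1.4r_7$, where
$r_7=\int_{-1}^1\Var K^W(t)\,dt$. A term of this kind is present in
\citet{Chen2004} and \citet{Chen2021} as well.

Of the two other theorems in Section~2 of \citet{Chen2010}, the Wasserstein bound
involves no jump; see Remark~\ref{rem:wasserstein}. The other, their Theorem~2.9,
leaves conditional interval probabilities unevaluated for use in inductions, and
we do not treat it.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Choice of the threshold}

\begin{lemma}\label{lem:point}
For every distribution function $F$ and every $x\in\IR$ there is $z\in\IR$ such
that
\begin{align}
  |F(x)-\Phi(x)|&\leq 2|F(z)-\Phi(z)|,\label{eq:compare}\\
  |F(y)-F(z)|&\leq 1.6|y-z|\qquad\text{for all $y\in\IR$.}\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
Let $g(y)=F(y)-\Phi(x)-0.8(y-x)$ and $\Psi(y)=\int_x^yg(s)\,ds$. The function
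$\Psi$ is continuous and tends to $-\infty$ as $|y|\to\infty$. Let $z$ be a point
where it attains its maximum. As $F$ is non-decreasing,
\begin{equation}\label{eq:convex}
  \Psi(y+t)\geq\Psi(y)+g(y)t-0.4t^2\qquad\text{for all $y,t\in\IR$.}
\end{equation}
Taking $t=g(y)/0.8$ gives $g(y)^2\leq1.6\{\Psi(z)-\Psi(y)\}$, and in particular
$g(z)=0$. Applied at $z$, \eqref{eq:convex} therefore yields
$\Psi(z)-\Psi(y)\leq0.4(y-z)^2$. Hence
\[
  |g(y)|\leq0.8|y-z|\qquad\text{for all $y\in\IR$.}
\]
Since $F(y)-F(z)=g(y)+0.8(y-z)$, this proves \eqref{eq:lip}. It also gives
$|F(x)-\Phi(x)|=|g(x)|\leq0.8|z-x|$, whereas $g(z)=0$ and $0<\Phi'<0.4$ imply
\[
  |F(z)-\Phi(z)|=\bigl|0.8(z-x)-\{\Phi(z)-\Phi(x)\}\bigr|\geq0.4|z-x| .
\]
This proves \eqref{eq:compare}.
\end{proof}

From now on $F$ is the distribution function of $W$, and $z$ is a point satisfying
\eqref{eq:lip}. By the lemma, it is enough to bound $2|F(z)-\Phi(z)|$ by the
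right hand sides in Theorems~\ref{thm:main} and~\ref{thm:unbounded}.

\subsection{The Stein equation}

The Lipschitz function $f(w)=\Phi(w\wedge z)\{1-\Phi(w\vee z)\}/\Phi'(w)$ solves
\begin{equation}\label{eq:stein}
  f'(w)-wf(w)=\I[w\leq z]-\Phi(z),
\end{equation}
where $f'(z)$ means the left derivative. For all $v,w\in\IR$ it satisfies
\[
  0<f(w)\leq\sqrt{2\pi}/4<0.8,\qquad |f'(w)|\leq1,\qquad |f'(w)-f'(v)|\leq1;
\]
see \citet[Lemma~2.3]{CGS2011}. Put $\Delta(t)=f'(W+t)-f'(W)$. By
\eqref{eq:stein},
\[
  \Delta(t)=W\{f(W+t)-f(W)\}+tf(W+t)+\I[W+t\leq z]-\I[W\leq z],
\]
so that
\begin{equation}\label{eq:increment}
  |\Delta(t)|\leq1,\qquad
  |\Delta(t)|\leq(|W|+0.8)|t|+\bigl|\I[W+t\leq z]-\I[W\leq z]\bigr|.
\end{equation}

Next, we have
\begin{equation}\label{eq:identity}
\begin{split}
  f'(W)-Wf(W)&=\{Gf(W')-Gf(W)-Wf(W)\}\\
  &\quad+G(\tilde D-D)f'(W)+(1-S)f'(W)-(G\tilde D-S)f'(W'')\\
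  &\quad+(G\tilde D-S)\Delta(D')-G\int_0^D\Delta(t)\,dt,
\end{split}
\end{equation}
as one sees by inserting $\Delta(D')=f'(W'')-f'(W)$ and
$\int_0^D\Delta(t)\,dt=f(W')-f(W)-Df'(W)$. The expectations of the first four
terms on the right are at most $r_0$, $r_1$, $r_2$ and $r_3$ in absolute value,
by the definition of $r_0$ and by conditioning on $W$ or $W''$. Thus
\begin{equation}\label{eq:basic}
  |F(z)-\Phi(z)|\leq r_0+r_1+r_2+r_3+\IE\bigl|(G\tilde D-S)\Delta(D')\bigr|
  +\Bigl|\IE\Bigl\{G\int_0^D\Delta(t)\,dt\Bigr\}\Bigr|.
\end{equation}

\subsection{Bounds on the Kolmogorov distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $b\geq0$ let $M(b)=(|W|+0.8)b+\I[z-b<W\leq z+b]$. By \eqref{eq:increment},
$|\Delta(t)|\leq M(b)$ whenever $|t|\leq b$, and by \eqref{eq:lip},
\[
  \IE M(b)\leq(\IE|W|+4)b .
\]
We use $|\Delta|\leq1$ on the events appearing in $r_6'$ and $r_6$, and the bound
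by $M$ on their complements. This gives
\begin{align*}
  \IE\bigl|(G\tilde D-S)\Delta(D')\bigr|
  &\leq r_6'+(\alpha\tilde\beta+\gamma)\IE M(\beta')
   \leq r_6'+(\IE|W|+4)(\alpha\tilde\beta+\gamma)\beta',\\
  \IE\Bigl|G\int_0^D\Delta(t)\,dt\Bigr|
  &\leq r_6+\alpha\int_0^\beta\IE M(t)\,dt
   \leq r_6+\tfrac12(\IE|W|+4)\alpha\beta^2 .
\end{align*}
Insert these in \eqref{eq:basic} and multiply by two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Take $W''=W$, $\tilde D=D$ and $S=1$ in \eqref{eq:basic}. Then $r_1=r_2=0$,
$r_3=\hat r_3$ and $\Delta(D')=0$, and it remains to bound
\[
  \IE\Bigl\{G\int_0^D\Delta(t)\,dt\Bigr\}=\int_\IR\IE\{\Delta(t)\hat K(t)\}\,dt .
\]
As $|\Delta|\leq1$, the range $|t|>1$ contributes at most $r_4$. For $|t|\leq1$,
conditioning on $W$ gives
\begin{equation}\label{eq:split}
  \IE\{\Delta(t)\hat K(t)\}=K(t)\,\IE\Delta(t)+\IE\bigl\{\Delta(t)(K^W(t)-K(t))\bigr\}.
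\end{equation}
The two indicators in \eqref{eq:increment} differ with probability
$|F(z-t)-F(z)|\leq1.6|t|$. Using the first bound of \eqref{eq:increment} where
they differ and the second where they agree, we obtain
\[
  \IE|\Delta(t)|\leq(\IE|W|+2.4)|t|,\qquad \IE\Delta(t)^2\leq mt^2+1.6|t| .
\]
Since $\int_{-1}^1|t|\,\IE|\hat K(t)|\,dt=r_5/2$, the first term in
\eqref{eq:split} contributes at most $(\IE|W|+2.4)r_5/2$. By the Cauchy--Schwarz
inequality, the second contributes at most
\[
  \int_{-1}^1\sqrt{m|t|+1.6}\,\sqrt{|t|\Var K^W(t)}\,dt\leq\sqrt{m+3.2}\;r_8 .
\]
Again, insert these bounds in \eqref{eq:basic} and multiply by two.
\end{proof}

\begin{remark}\label{rem:wasserstein}
For comparison, here is how \citet{Chen2010} obtain their Wasserstein bound
(their Theorem~2.1) from \eqref{eq:identity}. For a $1$-Lipschitz test function,
the solution of the Stein equation satisfies $|f|\leq2$, $|f'|\leq0.8$ and
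$|f''|\leq2$; see \citet[Lemma~2.4]{CGS2011}. Hence
$|\Delta(t)|\leq1.6\wedge2|t|$, and taking expectations in \eqref{eq:identity}
yields
\[
  \dw\bigl(\law(W),\N(0,1)\bigr)\leq
  2r_0+0.8(r_1+r_2+r_3)+1.6(r_4+r_4')+r_5+2r_5',
\]
with $r_4'=\IE\{|G\tilde D-S|\,\I[|D'|>1]\}$ and
$r_5'=\IE\{|G\tilde D-S|(|D'|\wedge1)\}$. The proof of Theorem~\ref{thm:main} is
the same computation, except that the Lipschitz bound on $f'$ holds on average
rather than pointwise.
\end{remark}

\end{document}
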